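\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\let\eps=\varepsilon
\DeclareMathOperator{\ex}{ex}

\title[Tight cycles from a single link]{The codegree Tur\'an density of tight cycles from a single link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piga, Sanhueza-Matamala, and Schacht showed that the $3$-uniform tight cycle~$C_\ell$ has codegree Tur\'an density~$1/3$ for $\ell\in\{10,13,16\}$ and for all $\ell\geq 19$ not divisible by three. We give a simpler proof, which reads the cycle off the link graph of one vertex. The same argument yields Ma's extension to $\ell\in\{11,14,17\}$.
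\end{abstract}

\maketitle

\section{Introduction}

This note concerns the minimum codegree that forces a tight cycle. All hypergraphs are $3$-uniform, and we abbreviate $\{u,v,w\}$ to~$uvw$. For distinct vertices~$u,v$ of a hypergraph~$H$ put $N(uv)=\{w\colon uvw\in E(H)\}$. The smallest size of such a set is the \emph{minimum codegree}~$\delta_2(H)$. Let $\ex_2(n,F)$ be the largest minimum codegree of an $n$-vertex hypergraph with no copy of~$F$. Mubayi and Zhao~\cite{MZ} introduced the \emph{codegree Tur\'an density}
\[
\gamma(F)=\lim_{n\to\infty}\frac{\ex_2(n,F)}{n}
\]
and showed that the limit exists.

A \emph{closed tight walk} of length~$\ell$ is a cyclic sequence $(v_1,\dots,v_\ell)$ of vertices, with repetitions allowed, in which any three consecutive terms form an edge. When the vertices are distinct, these edges form the \emph{tight cycle}~$C_\ell$. If $3\mid\ell$, then $\gamma(C_\ell)=0$ by a theorem of Erd\H{o}s~\cite{E}. For the other lengths, a known construction (see~\cite{HLS,PSS}) gives $\gamma(C_\ell)\geq 1/3$.

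\begin{exmp}\label{example}
Label $n$ vertices with the elements of $\mathbb Z/3\mathbb Z$ as evenly as possible, and take as edges the triples whose labels sum to~$1$. The minimum codegree is at least $\lfloor n/3\rfloor-2$. Along a tight cycle $(v_1,\dots,v_\ell)$ the vertices $v_i$ and~$v_{i+3}$ have the same label. If $3\nmid\ell$, then all labels on the cycle agree, so its edges have sum~$0$, which is impossible.
\end{exmp}

Balogh, Clemen, and Lidick\'y~\cite{BCL} obtained the upper bound $0.3993$ for all $\ell\geq5$ other than~$7$. Piga, Sanhueza-Matamala, and Schacht~\cite{PSS} then determined the density with finitely many exceptions.

\begin{thm}[\cite{PSS}]\label{thm:main}
If $\ell\in\{10,13,16\}$, or if $\ell\geq19$ and $3\nmid\ell$, then $\gamma(C_\ell)=1/3$.
\end{thm}

Ma~\cite{Ma} adapted their proof to $\ell\in\{11,14,17\}$, and Ma and Rong~\cite{MR} obtained a generalisation to long cycles of higher uniformity. A recent preprint~\cite{C5C7}, cited in~\cite{WX}, addresses $C_5$ and~$C_7$. We have not been able to consult it and make no comparison with its methods.

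We give a simpler proof of Theorem~\ref{thm:main}. From~\cite{PSS} we keep the observation that every edge extends to a~$K_4^-$, and the idea of exhibiting three disjoint sets of size more than~$n/3$ at a suitable vertex. The proofs in~\cite{PSS,Ma} reach these sets by classifying all pairs of vertices with an auxiliary graph and digraph. They use two cycle constructions to show that the classes are disjoint, and then three implications between the resulting degrees. We need none of this structure. In the link of one vertex, a triangle must meet a path whose three vertices form an edge of the hypergraph, and a single construction then gives the following.

\begin{prop}\label{prop}
Every hypergraph $H$ on $n\geq3$ vertices with $\delta_2(H)>n/3$ contains a closed tight walk of length~$10$.
\end{prop}

Theorem~\ref{thm:main} follows by the same standard reduction as in~\cite{PSS}, which we spell out for completeness. Traversing a closed tight walk twice doubles its length, and replacing consecutive terms $x,y,z$ by $x,y,z,x,y,z$ adds three. So Proposition~\ref{prop} extends to the lengths $10+3k$ and $20+3k$ with $k\geq0$, which are exactly those in the theorem.

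Supersaturation (cf.~\cite[Proposition~1.4]{MZ}) turns these walks into cycles. Fix such a length~$\ell$ and $\eps>0$, take $m$ large and then $n$ large, and let $H$ have $n$ vertices and $\delta_2(H)\geq(1/3+\eps)n$. By Hoeffding's inequality and the union bound, a random $m$-set of vertices induces minimum codegree at most~$m/3$ with probability at most $\binom m2e^{-\eps^2(m-2)/2}<1/2$. Hence some $m$-vertex hypergraph~$G$ with $\delta_2(G)>m/3$ has at least $cn^m$ copies in~$H$, where $c=c(m)>0$. By Erd\H{o}s's theorem~\cite{E} (see also~\cite[Section~2]{K}), for fixed $c,m,\ell$ and large~$n$ this many copies force the blow-up of~$G$ in which every vertex is replaced by $\ell$ clones. A closed tight walk of length~$\ell$ in~$G$ becomes a copy of~$C_\ell$ when we use a new clone for each term. Thus $\gamma(C_\ell)\leq1/3$, matching Example~\ref{example}.

\section{Proof of Theorem~\ref{thm:main}}

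It remains to prove Proposition~\ref{prop}, so let $H$ be as in its statement. The hypergraph~$K_4^-$ has four vertices and three edges. The vertex common to all three edges is its \emph{apex}.

\begin{clm}\label{clm:apex}
Each edge of $H$ belongs to a copy of~$K_4^-$, and some vertex is the apex of one copy and a non-apex vertex of another.
\end{clm}

\begin{proof}
For an edge $xyz$, the sets $N(xy)$, $N(xz)$, $N(yz)$ are too large to be pairwise disjoint. If, say, $w\in N(xy)\cap N(xz)$, then $xyz$, $xyw$, $xzw$ form a copy with apex~$x$.

Now let $a$ be the apex of some copy. As $\delta_2(H)\geq2$, some edge avoids~$a$, and this edge contains a second apex~$b$. Extend $ab$ to an edge and then to a copy of~$K_4^-$. At least one of $a$ and~$b$ is not the apex of that copy.
\end{proof}

Fix a vertex $a$ playing both roles. Its \emph{link}~$L$ is the graph on $V(H)\smallsetminus\{a\}$ whose edges are the pairs~$uv$ with $auv\in E(H)$. All degrees in~$L$ exceed~$n/3$. Call a path $x,y,z$ in~$L$ \emph{filled} if $xyz\in E(H)$. A copy of~$K_4^-$ through~$a$ appears in~$L$ as a triangle if its apex is~$a$, and as a filled path otherwise. So by Claim~\ref{clm:apex} the link contains both a triangle and a filled path, and each of its edges lies in a triangle or in a filled path.

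\begin{clm}\label{clm:meet}
Some triangle of $L$ shares a vertex with a filled path.
\end{clm}

\begin{proof}
Suppose not, and take a vertex~$t$ of a triangle and an edge~$xy$ of a filled path. Every edge of~$L$ at~$t$ then lies in a triangle, and every edge at $x$ or~$y$ lies in a filled path. Hence $t$ has no common neighbour with $x$ or with~$y$. Nor do $x$ and~$y$ have a common neighbour, since $x$ lies in no triangle. So $t$, $x$, $y$ have pairwise disjoint neighbourhoods in~$L$, each of size more than~$n/3$, a contradiction.
\end{proof}

Let $x,y,z$ be a filled path that meets a triangle. Follow the path from $z$ back to~$x$, going once around the triangle at a shared vertex. This is a walk $z,p,q,r,s,x$ with $2+3=5$ edges in~$L$. Consider the cyclic sequence
\begin{equation}\label{eq:ten}
(x,y,z,\boldsymbol a,p,q,\boldsymbol a,r,s,\boldsymbol a)\,.
\end{equation}
The triple $xyz$ is an edge of~$H$ because the path is filled. Every other consecutive triple consists of~$a$ and one of the edges $xy$, $yz$, $zp$, $pq$, $qr$, $rs$, $sx$ of~$L$. Thus \eqref{eq:ten} is a closed tight walk of length~$10$. \qed

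\section{Concluding remarks}

Claim~\ref{clm:meet} also gives Ma's theorem~\cite{Ma}. One of the edges $xy$, $yz$ meets the triangle. Traversing that edge twice and the triangle once yields a closed walk $y,p,q,r,s,y$ in~$L$, and then
\[
(y,x,z,y,\boldsymbol a,p,q,\boldsymbol a,r,s,\boldsymbol a)
\]
is a closed tight walk of length~$11$. Indeed, its first two triples equal~$xyz$, and each of the others consists of~$a$ and an edge of~$L$. The reduction in the introduction now shows that $\gamma(C_\ell)=1/3$ for all $\ell\geq10$ with $3\nmid\ell$.

Turning a walk in a link into a tight walk, by inserting a vertex after every second term, is a familiar device in work on tight Hamilton cycles (see, e.g.,~\cite{RRRSS}). Seen in this way, the two cycles constructed in~\cite{PSS} are both instances of~\eqref{eq:ten}, with the triangle attached at an end or at the middle of the filled path. Since the point of attachment does not matter, there is no need to sort the pairs of vertices into types.

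\begin{thebibliography}{99}

\bibitem{BCL} J.~Balogh, F.~C.~Clemen, and B.~Lidick\'y, \emph{Hypergraph Tur\'an problems in $\ell_2$-norm}, Surveys in Combinatorics 2022, Cambridge University Press, 2022, 21--63.

\bibitem{E} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{HLS} J.~Han, A.~Lo, and N.~Sanhueza-Matamala, \emph{Covering and tiling hypergraphs with tight cycles}, Combin. Probab. Comput. \textbf{30} (2021), 288--329.

\bibitem{K} P.~Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, Cambridge University Press, 2011, 83--139.

\bibitem{Ma} J.~Ma, \emph{On codegree Tur\'an density of the $3$-uniform tight cycle $C_{11}$}, arXiv:2409.02765 (2024).

\bibitem{MR} J.~Ma and M.~Rong, \emph{The codegree Tur\'an density of tight cycles}, arXiv:2512.23011 (2025).

\bibitem{MZ} D.~Mubayi and Y.~Zhao, \emph{Co-degree density of hypergraphs}, J. Combin. Theory Ser.~A \textbf{114} (2007), 1118--1132.

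\bibitem{PSS} S.~Piga, N.~Sanhueza-Matamala, and M.~Schacht, \emph{The codegree Tur\'an density of $3$-uniform tight cycles}, arXiv:2408.02588 (2024).

\bibitem{RRRSS} Chr.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi, \emph{Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs}, Proc. Lond. Math. Soc. \textbf{119} (2019), 409--439.

\bibitem{WX} S.~Wang and Y.~Xue, \emph{Exact codegree Tur\'an densities of zycles}, arXiv:2612.43590.

\bibitem{C5C7} \emph{The codegree Tur\'an density of the $3$-uniform tight cycles $C_5$ and $C_7$}, arXiv:2612.24708 (2026). Cited after~\cite{WX}; the authors include Hu.

\end{thebibliography}

\end{document}
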